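\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathrm T}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\HF}{\mathrm H}
\newcommand{\La}{\mathrm L}
\newcommand{\Ex}{\mathrm E}
\newcommand{\St}{\mathrm S}
\newcommand{\Sub}{\mathrm B}
\newcommand{\defstil}[1]{\textup{\textbf{#1}}}

\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prob}[defn]{Problem}

\begin{document}

\title[A skew Novelli--Pak--Stoyanovskii bijection]{The Novelli--Pak--Stoyanovskii bijection for skew shapes, and a hook bijection for all $d$-complete posets}
\author{Claude}
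\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Novelli--Pak--Stoyanovskii bijection to all skew shapes by letting a marked excited diagram choose the sorting order. This proves Naruse's hook-length formula and the Okounkov--Olshanski formula by bijections that run in polynomial time in both directions. A second construction gives a polynomial-time bijection for the hook formula and the skew hook formula of every $d$-complete poset.
\end{abstract}
\maketitle

\section{Introduction}

The bijection of Novelli, Pak and Stoyanovskii \cite{NPS} explains the hook-length formula \cite{FRT} by an algorithm. An arbitrary filling of a Young diagram is sorted by a modified jeu de taquin, and a hook function records the information lost on the way. Neumann and Sulzgruber \cite{NS} studied this sorting for arbitrary orders of the cells, and proved the conjecture of Krattenthaler and M\"uller that the row-wise and column-wise orders need equally many steps on average. Asymptotic results were obtained in \cite{SS}. As noted in \cite{NS}, the picture breaks down for a skew shape $\lambda/\mu$, where the two orders can have different output distributions. In general no order at all has uniform output, since the number of standard Young tableaux need not divide $|\lambda/\mu|!$.

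Skew shapes nevertheless have positive hook formulas. One is due to Okounkov and Olshanski \cite{OO}. The other is Naruse's sum over excited diagrams \cite{Na,MPP1}. The work closest to ours is Konvalinka's bijective proof of a recursion equivalent to Naruse's formula \cite{K1,K2}. His bumping algorithm proves an identity in variables that are later specialised to numbers of either sign. It does not act on hook functions, it differs from the algorithm of \cite{NPS} already for straight shapes, and we know of no polynomial bound on its running time. Morales and Zhu \cite{MZ} ask for a bijective proof of the Okounkov--Olshanski formula.

We show that the Novelli--Pak--Stoyanovskii algorithm itself proves both formulas. The sorting rule and the rule for the hook function stay as they are. The additional object on the right hand side of either formula selects the order of sorting, and supplies those values of the hook function that the sorting does not write. The resulting bijections and their inverses take $O(|\lambda|(\lambda_1+\lambda_1'))$ steps, and for $\mu=\emptyset$ they are the classical bijection. It follows that the complexity theorem of \cite{NS} holds for all skew shapes.

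We then turn to Proctor's $d$-complete posets, which include shapes, shifted shapes and rooted trees. Their hook formula is due to Peterson and Proctor, and its skew version to Naruse and Okada \cite{NO}. The non-skew formula has a probabilistic proof \cite{NaOk} and a combinatorial proof based on a generalised RSK map \cite{NVW}. Sorting algorithms are known for special families \cite{F1,RN}. We give one polynomial-time bijection for all skew $d$-complete posets, without using their classification. To our knowledge no such bijection was known even in the non-skew case. This second bijection is an insertion procedure rather than a sorting algorithm.

Several of our tools come from elsewhere. The interplay between modified jeu de taquin and backward slides underlies Fischer's symmetry theorem \cite{F2}, and our local rules are in the style of Fomin's growth diagrams \cite{Fo}. Sums over subwords and their invariance under braid moves are due to Andersen, Jantzen and Soergel \cite{AJS} and Billey \cite{Bi}; see \cite{PP} for a related use of the Yang--Baxter equation. The insertion procedure combines the involution principle \cite{GM} with a bump like those of Little \cite{Li} and Huang \cite{Hu}.

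Section~\ref{sec.alg} defines the algorithm, and Section~\ref{sec.form} states the two formulas. We prove that the algorithm is a bijection in Section~\ref{sec.proof}, and connect it to excited diagrams in Section~\ref{sec.braid}, which ends with the main result, Corollary~\ref{main}. Section~\ref{sec.dc} treats $d$-complete posets. Section~\ref{sec.rem} contains some consequences, an example and an open problem.

\section{The Novelli--Pak--Stoyanovskii algorithm on a skew shape}\label{sec.alg}

In this section we fix notation and define the algorithm.

Partitions are identified with their Young diagrams in English convention, and $\lambda'$ is the conjugate of $\lambda$. Throughout, $\mu\subseteq\lambda$ are partitions, $n=|\lambda/\mu|$ and $m=\lambda_1$. We write $\mu+x$ and $\mu-x$ for adding and removing a cell, and $[p,q]$ for an interval of integers. A \defstil{vertical strip} is a skew shape with at most one cell in each row. A \defstil{tableau} is a bijection $\lambda/\mu\to[1,n]$. It is \defstil{standard} if it increases along rows and columns. The sets of tableaux and of standard tableaux are $\T(\lambda/\mu)$ and $\SYT(\lambda/\mu)$, and $f_{\lambda/\mu}=|\SYT(\lambda/\mu)|$.

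The \defstil{content} of a cell is $c(i,j)=j-i$. The contents in the hook of $(i,j)\in\lambda$ form the interval
\[
I(i,j)=[\,j-\lambda_j',\ \lambda_i-i\,],
\]
whose size is the hook length $h(i,j)$. A \defstil{hook function} is a map $H:\lambda\to\Z$ with $H(u)\in I(u)$ for all $u$, and $\HF(\lambda)$ is the set of these maps. Subtracting $c(u)$ from $H(u)$ gives the convention of \cite{NPS}.

Each $U\in\SYT(\lambda/\mu)$ defines a sorting procedure. The cells are visited in decreasing order of $U$. The entry of the visited cell then \defstil{drops}: as long as it exceeds the least entry among its right and bottom neighbours, it is exchanged with that entry. The visited cells always form a skew shape with outer boundary $\lambda$, a dropping entry stays inside this shape, and after each drop the filling of this shape is increasing. Thus a tableau $T$ is turned into a standard tableau $\varphi_U(T)$.

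The orders that we need are the following.

\begin{defn}[Marked layering]
A \defstil{layering} of $\lambda/\mu$ is a chain of partitions
\[
\kappa=(\mu=\kappa^0\subseteq\kappa^1\subseteq\dots\subseteq\kappa^m=\lambda)
\]
such that $\kappa^j$ contains the first $j$ columns of $\lambda$ and the $j$-th \defstil{layer} $\kappa^j/\kappa^{j-1}$ is a vertical strip. A cell $(i,j)\in\lambda$ is a \defstil{gap} if the $j$-th layer has no cell in row $i$. A \defstil{marking} $G$ assigns to each gap an integer
\[
G(i,j)\in[\,j-\lambda_j',\ \kappa^j_i-i\,].
\]
The set of pairs $(\kappa,G)$ is denoted by $\La(\lambda/\mu)$. Let $U_\kappa\in\SYT(\lambda/\mu)$ number the cells layer by layer, and within each layer from top to bottom.
\end{defn}

The $j$-th layer lies in the columns $j,j+1,\dots$, and hence in the first $\lambda_j'$ rows. So the cells $(i,j)\in\lambda$ that are not gaps correspond bijectively to the cells of $\lambda/\mu$, with $i$ the row and $j$ the layer. For $\mu=\lambda$ every cell is a gap, and $\La(\lambda/\lambda)=\HF(\lambda)$.

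\begin{defn}[Skew Novelli--Pak--Stoyanovskii algorithm]\label{def.alg}
Let $T\in\T(\lambda/\mu)$ and $(\kappa,G)\in\La(\lambda/\mu)$. Let $H$ be the array of shape $\lambda$ that equals $G$ on the gaps and is blank elsewhere. Sort $T$ with respect to $U_\kappa$. Whenever the entry that started in row $i$ and layer $j$ has dropped, say to the cell $(i',k)$, move the values $H(i+1,j),\dots,H(i',j)$ up by one row and set $H(i',j)=k-i'$. This is done also if the entry did not move. The output is
\[
\Phi(T,\kappa,G)=(\varphi_{U_\kappa}(T),H).
\]
\end{defn}

The rule makes sense. We have $k\geq j$, so $(i',j)\in\lambda$, and at the moment in question the position $(i,j)$ is blank while all positions below it are filled. If $\mu=\emptyset$, then the layers must be the columns, there are no gaps, and $\Phi$ is the map of \cite{NPS}.

\begin{ex}
Let $\lambda/\mu=(3,3,2)/(2)$, $\kappa^1=(2,1,1)$ and $\kappa^2=(3,2,2)$. The gaps are $(1,1)$ and $(1,3)$, with admissible marks $[-2,1]$ and $[1,2]$. Take $G(1,1)=0$ and $G(1,3)=2$. The order, an input $T$ and its output $(W,H)$ are
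\[
U_\kappa=\begin{smallmatrix}\cdot&\cdot&3\\1&4&6\\2&5\end{smallmatrix},\qquad
T=\begin{smallmatrix}\cdot&\cdot&6\\4&5&3\\1&2\end{smallmatrix},\qquad
W=\begin{smallmatrix}\cdot&\cdot&3\\1&2&6\\4&5\end{smallmatrix},\qquad
H=\begin{smallmatrix}0&-1&2\\-2&1&1\\-2&-1\end{smallmatrix}.
\]
The entry $6$ starts in the third column but in the second layer, so it acts on the second column of $H$.
\end{ex}

\section{The formulas of Naruse and of Okounkov and Olshanski}\label{sec.form}

In this section we state the two formulas and show that the second one counts marked layerings.

\begin{defn}[Marked excited diagram]
Let $(i,j)\in D\subseteq\lambda$. If $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ all lie in $\lambda\setminus D$, we may replace $(i,j)$ by $(i+1,j+1)$. The sets obtained from $\mu$ by such moves are the \defstil{excited diagrams}. A \defstil{marked excited diagram} is an excited diagram $D$ together with a mark $G(u)\in I(u)$ for each $u\in D$. The set of these is $\Ex(\lambda/\mu)$.
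\end{defn}

Naruse's formula \cite{Na,MPP1} is
\begin{equation}\label{eq.naruse}
f_{\lambda/\mu}\prod_{u\in\lambda}h(u)=n!\sum_D\prod_{u\in D}h(u),
\end{equation}
where $D$ runs over the excited diagrams. The two sides count $\SYT(\lambda/\mu)\times\HF(\lambda)$ and $\T(\lambda/\mu)\times\Ex(\lambda/\mu)$. The formula of Okounkov and Olshanski \cite{OO}, applied to the conjugate shape, is
\begin{equation}\label{eq.oo}
f_{\lambda/\mu}\prod_{u\in\lambda}h(u)=n!\sum_R\prod_{u\in\mu}\big(\lambda'_{R(u)}+c(u)\big).
\end{equation}
Here $R:\mu\to[1,m]$ decreases strictly along rows and weakly down columns. Call $R$ \defstil{positive} if all its factors are positive. The remaining terms vanish \cite[Section~3.2]{MZ}. Our bijections use neither \eqref{eq.naruse} nor \eqref{eq.oo}.

\begin{prop}\label{prop.oo}
Layerings are in bijection with positive $R$. The gap $(i,j)$ corresponds to the cell $u$ in row $i$ with $R(u)=j$, and its admissible marks form the interval
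\begin{equation}\label{eq.int}
[\,j-\lambda_j',\ j-1+c(u)\,].
\end{equation}
In particular, the sum in \eqref{eq.oo} equals $|\La(\lambda/\mu)|$.
\end{prop}

\begin{proof}
Let $\rho^j$ be $\kappa^j$ with its first $j$ columns deleted, that is,
\begin{equation}\label{eq.rho}
\kappa^j_i=\min(\lambda_i,j)+\rho^j_i.
\end{equation}
Then $\rho^0=\mu$ and $\rho^m=\emptyset$. The difference $\rho^{j-1}_i-\rho^j_i$ is $1$ if $(i,j)$ is a gap and $0$ otherwise. Put $R=j$ on the vertical strip $\rho^{j-1}/\rho^j$. The gap $(i,j)$ gives the cell $u=(i,\kappa^j_i-j+1)$. This yields \eqref{eq.int}, an interval of size $\lambda_j'+c(u)>0$.

Conversely, let $R$ be positive and put $\rho^j=\{u:R(u)>j\}$. If $(i,1)\in\rho^{j-1}$, then $i\leq\lambda'_{R(i,1)}\leq\lambda_j'$. So $\rho^{j-1}$ has at most $\lambda_j'$ rows. Hence the partitions defined by \eqref{eq.rho} satisfy $\kappa^j_i-\kappa^{j-1}_i\in\{0,1\}$ and form a layering.
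\end{proof}

\section{The proof}\label{sec.proof}

In this section we show that $\Phi$ is a bijection. Instead of undoing the last drop, we remove the smallest entry. This leaves an input for a smaller skew shape, so that induction applies. We begin with the effect on a single layer.

Fix $j\in[1,m]$ and put $N=\lambda_j'$. Let $\nu\subseteq\tau\subseteq\lambda$ be partitions such that $\nu$ contains the first $j-1$ columns of $\lambda$. Then $\tau/\nu$ lies in the first $N$ rows, and all its contents are at least $j-N$. If $\tau/\nu$ is a vertical strip, let $\St_j(\nu,\tau)$ be the set of ways to give each row $i\leq N$ that misses $\tau/\nu$ a mark in $[j-N,\tau_i-i]$. Otherwise let $\St_j(\nu,\tau)=\emptyset$. We have
\begin{equation}\label{eq.auto}
\St_j(\nu,\tau)\neq\emptyset\quad\Longrightarrow\quad\tau\text{ contains the first $j$ columns of }\lambda.
\end{equation}
Indeed, otherwise $\nu_N=\tau_N=j-1$, and row $N$ needs a mark from an empty interval. A marked layering is therefore the same as a chain from $\mu$ to $\lambda$ with an element of $\St_j(\kappa^{j-1},\kappa^j)$ for each $j$.

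Below, $x$ and $z$ run over the cells of $\tau/\nu$ for which $\nu+x$, respectively $\tau-z$, is a partition. We define a map
\begin{equation}\label{eq.local}
\big(\St_j(\nu,\tau)\times(\tau/\nu)\big)\ \sqcup\ \bigsqcup_z\St_j(\nu,\tau-z)\ \longrightarrow\ \bigsqcup_x\St_j(\nu+x,\tau)
\end{equation}
by three rules. Marks that are not mentioned are kept.
\begin{enumerate}
\item[(a)] Given an element of $\St_j(\nu,\tau)$ and a cell $y\in\tau/\nu$, let $x$ be the top cell of $\tau/\nu$ in the column of $y$. The row of $x$ receives the mark $c(y)$.
\item[(b)] Given an element of $\St_j(\nu,\tau-z)$, where $z$ has no left neighbour in $\tau/\nu$, let $x$ be the top cell of $\tau/\nu$ in the column of $z$. The mark of the row of $z$ moves to the row of $x$.
\item[(c)] Given an element of $\St_j(\nu,\tau-z)$, where $z$ has a left neighbour in $\tau/\nu$, let $x$ be this neighbour.
\end{enumerate}

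\begin{prop}\label{prop.local}
The map \eqref{eq.local} is well defined and bijective.
\end{prop}

\begin{proof}
In cases (a) and (b) the shape $\tau/\nu$ is a vertical strip. Hence $\nu+x$ is a partition, and the admissible marks for the row of $x$ are $[j-N,c(x)]$. The new mark lies in this interval. In case (c) the cell above $x$ is not in $\tau/\nu$, since otherwise it and the cell above $z$ would both lie in the vertical strip $(\tau-z)/\nu$. So $\nu+x$ is a partition, and $\tau/(\nu+x)$ is a vertical strip meeting the same rows as $(\tau-z)/\nu$.

Now take $x=(i,k)$ and an element of $\St_j(\nu+x,\tau)$. Suppose first that $z=(i,k+1)$ lies in $\tau$. Then only rule (c) can apply. Neither $(i,k+2)$ nor $(i+1,k+1)$ lies in $\tau$, because $\tau/(\nu+x)$ is a vertical strip. So $\tau-z$ is a partition, and there is exactly one preimage.

Suppose next that $(i,k+1)\notin\tau$. Then $\tau/\nu$ is a vertical strip, and row $i$ has a mark $q\in[j-N,c(x)]$. Let $z$ be the bottom cell of $\tau$ in column $k$, so that $\tau-z$ is a partition. With the other marks fixed, rule (a) produces each $q\in[c(z),c(x)]$ once, and rule (b) produces each $q\in[j-N,c(z)-1]$ once. Again there is exactly one preimage.
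\end{proof}

The \defstil{backward path} of $y\in\lambda/\mu$ with respect to $U$ is the sequence $y=y_0,y_1,\dots,y_r$ in which $y_s$ has the largest value of $U$ among the left and top neighbours of $y_{s-1}$ in $\lambda/\mu$. It ends when there is no such neighbour.

\begin{prop}\label{prop.del}
There is a bijection
\[
\La(\lambda/\mu)\times(\lambda/\mu)\longrightarrow\bigsqcup_x\La\big(\lambda/(\mu+x)\big),\qquad(\kappa,G,y)\longmapsto(x,\tilde\kappa,\tilde G),
\]
with the following properties. Let $y_0,\dots,y_r$ be the backward path of $y$ with respect to $U_\kappa$.
\begin{enumerate}
\item[(i)] We have $x=y_r$. The map $(\lambda/\mu)\setminus\{y\}\to\lambda/(\mu+x)$ that sends $y_s$ to $y_{s-1}$ and fixes all other cells preserves the index of the layer, and carries the order given by $U_\kappa$ to the order given by $U_{\tilde\kappa}$.
\item[(ii)] The array $\tilde G$ arises from $G$ as follows. Write $c(y)$ into the position given by the row and the layer of $y$. Then, for $s=1,\dots,r$, if $y_s$ is above $y_{s-1}$ and lies in row $i$ and layer $j$, swap the positions $(i,j)$ and $(i+1,j)$.
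\end{enumerate}
\end{prop}

\begin{proof}
Let $y$ lie in layer $J$. Apply rule (a) to this layer, and call the resulting cell $x_J$. For $j=J-1,\dots,1$ apply rule (b) or (c) to layer $j$, with $\nu=\kappa^{j-1}$, $z=x_{j+1}$ and $\tau=\kappa^j+z$, and call the resulting cell $x_j$. We obtain a marked layering with $\tilde\kappa^j=\kappa^j+x_{j+1}$ for $j<J$ and $\tilde\kappa^j=\kappa^j$ for $j\geq J$. Put $x=x_1$.

To go back, put $\kappa^0=\mu$ and apply the inverse of \eqref{eq.local} for $j=1,2,\dots$, with $\nu=\kappa^{j-1}$ and $\tau=\tilde\kappa^j$. In cases (b) and (c) this defines $\kappa^j=\tau-z$, and \eqref{eq.auto} allows us to continue. In case (a) it defines $y$, and we stop. Case (a) occurs at the latest for $j=m$, since $\St_m(\nu,\lambda-z)$ is empty by \eqref{eq.auto}. By Proposition~\ref{prop.local} the two procedures are mutually inverse.

Join $y,x_J,\dots,x_1$ by straight segments. While layer $j$ is treated, the left and top neighbours of the current cell lie in $\kappa^j$. The backward path therefore moves to a neighbour in layer $j$ whenever there is one. If there are two it moves to the left one, which is in the lower row. This is what the three rules do, so the segments form the backward path. Moving the cells of layer $j$ on the path one step back along it yields the new layer $j$, in the same order from top to bottom. This proves (i). Statement (ii) is the movement of the marks in (a) and (b), written one row at a time.
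\end{proof}

\begin{thm}[Skew sorting]\label{thm.sort}
For every skew shape the map
\[
\Phi:\T(\lambda/\mu)\times\La(\lambda/\mu)\longrightarrow\SYT(\lambda/\mu)\times\HF(\lambda)
\]
is a bijection. Both $\Phi$ and $\Phi^{-1}$ can be computed in $O(|\lambda|(\lambda_1+\lambda_1'))$ steps.
\end{thm}

Here and below a step is an operation on integers of absolute value $O(|\lambda|)$. By Proposition~\ref{prop.oo} the theorem is a bijective proof of \eqref{eq.oo}.

\begin{proof}
We use induction on $n$. For $n=0$ the map is the identity of $\HF(\lambda)$.

Let $n>0$ and $y=T^{-1}(1)$. Let $y_0,\dots,y_r$ and $(x,\tilde\kappa,\tilde G)$ be as in Proposition~\ref{prop.del}. Define a filling $\tilde T$ of $\lambda/(\mu+x)$ by $\tilde T(y_{s-1})=T(y_s)$ for $1\leq s\leq r$, and $\tilde T=T$ off the path. It has the entries $2,\dots,n$, and we regard it as a tableau. For fixed $(\kappa,G,y)$ every such filling comes from exactly one $T$. Hence
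\begin{equation}\label{eq.red}
(T,\kappa,G)\longmapsto(x,\tilde T,\tilde\kappa,\tilde G)
\end{equation}
is a bijection onto $\bigsqcup_x\T(\lambda/(\mu+x))\times\La(\lambda/(\mu+x))$. We claim that $\Phi(T,\kappa,G)$ is obtained from $\Phi(\tilde T,\tilde\kappa,\tilde G)$ by writing $1$ into the cell $x$. By induction the claim shows that $\Phi$ is a bijection onto the stated set.

\emph{The tableaux.} Call the run of the algorithm on $T$ the first run, and the run on $\tilde T$ the second. By (i), both runs treat the entries $2,\dots,n$ in the same order and assign them to the same layers. The runs agree until the first one visits $y$, where the entry $1$ does not move. From then on the following holds after each drop.

\begin{quote}
Let $V$ be the set of cells visited by the first run, and let $s$ be maximal with $y_s\in V$. Then $1$ is at $y_s$, the second run has visited $V\setminus\{y_s\}$, and the two fillings agree on this set.
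\end{quote}

Indeed, let $v$ be the next cell visited by the first run. If $v$ is not on the path, then $V\cup\{v\}$ contains no left or top neighbour of $y_s$, because $y_{s+1}$, if it exists, is the first such neighbour to be visited. The dropping entry is then never compared with the entry at $y_s$, and it moves in the same way in both runs. Otherwise $v=y_{s+1}$. Its entry is first exchanged with $1$. It is then at $y_s$, where it starts in the second run, and it continues in the same way in both runs.

Thus $1$ ends at $x$. Each entry $t\geq2$ makes the same moves in both runs, except that $T(y_s)$ makes an additional first move from $y_s$ to $y_{s-1}$ in the first run. In particular it drops to the same cell.

\emph{The hook functions.} The rule of Definition~\ref{def.alg} can be restated as follows. At the start, write a symbol $[t]$ into position $(i,j)$ of the array if the entry $t$ is in row $i$ and layer $j$. Whenever a dropping entry of layer $j$ passes from a row $i$ to row $i+1$, swap the positions $(i,j)$ and $(i+1,j)$. At the end, replace each $[t]$ by the content of the cell to which $t$ dropped. This is the same rule because $[t]$ is untouched until $t$ drops, the earlier entries of its layer being in lower rows.

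The first run performs the swaps of the second run, and one extra swap for each vertical step of the path. Consider an extra swap of $(i,j)$ and $(i+1,j)$, caused by the entry $t$. In $\tilde T$ this entry is in row $i+1$, so the entries of layer $j$ that drop before $t$ start in rows at least $i+2$. Their swaps in the second run thus commute with the extra swap, and so do all swaps in other columns. Hence we may perform all extra swaps first, keeping their order.

Put $[1]=c(y)$. By (i) and (ii), the extra swaps turn the initial array of the first run into the initial array of the second run. The final arrays therefore agree, and the claim follows.

\emph{The running time.} Store a layering as the array of layer indices. One application of \eqref{eq.red}, or of its inverse, passes through at most $m$ layers and follows one monotone path of cells. The inverse also scans one further column segment, in case (a). This takes $O(\lambda_1+\lambda_1')$ steps, and there are $n$ applications.
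\end{proof}

Let $C(\lambda/\mu)$ be the average number of exchanges made by $\Phi$ over all inputs. The row-wise algorithm is obtained by conjugation, so its average is $C(\lambda'/\mu')$. Put $h'(i,j)=i+j-2$. The next statement extends the main result of \cite{NS}.

\begin{cor}[Complexity Theorem for skew shapes]\label{cor.comp}
For a uniformly random input the sorted tableau is uniform on $\SYT(\lambda/\mu)$, and
\[
C(\lambda/\mu)=\frac1{f_{\lambda/\mu}}\sum_{W\in\SYT(\lambda/\mu)}\ \sum_{x\in\lambda/\mu}h'(x)\bigg(\sum_{b=1}^{W(x)}\frac1{n-b+1}-1\bigg).
\]
In particular $C(\lambda/\mu)=C(\lambda'/\mu')$.
\end{cor}

\begin{proof}
The output $W$ is uniform by Theorem~\ref{thm.sort}. Apply the bijection \eqref{eq.red} $b-1$ times. Given the positions of $1,\dots,b-1$ in $W$, we are left with a uniform filling of the other $n-b+1$ cells. Its least entry $b$ occupies the cell to which $b$ drops. Hence $b$ drops to $x$ with probability $\mathbb P(W(x)\geq b)/(n-b+1)$. Each exchange increases $h'$ by one for the dropping entry, and the starting cells exhaust $\lambda/\mu$. Summing over $b$ gives the formula, which is invariant under conjugation.
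\end{proof}

\section{From excited diagrams to sorting orders}\label{sec.braid}

In this section we construct a bijection between $\Ex(\lambda/\mu)$ and $\La(\lambda/\mu)$. Both sets turn out to consist of marked subwords, and the two words are related by braid moves.

Let $e_a$, $a\in\Z$, be independent vectors, let $s_a$ exchange $e_a$ and $e_{a+1}$, and put $\alpha_a=e_a-e_{a+1}$. For $p\leq q$ we identify the positive root $e_p-e_{q+1}=\alpha_p+\dots+\alpha_q$ with the interval $[p,q]$. To position $k$ of a word $\mathbf a=(a_1,\dots,a_L)$ we attach the root
\begin{equation}\label{eq.beta}
\beta_k=s_{a_L}\cdots s_{a_{k+1}}\alpha_{a_k}.
\end{equation}
The word is \defstil{reduced} if all these roots are positive.

A \defstil{$\mu$-word} is the sequence of contents of the entries $1,2,\dots$ of a standard tableau of shape $\mu$. A non-empty $\mu$-word begins with $0$. Exchanging two neighbouring letters that differ by at least $2$ gives another $\mu$-word. Between two letters $a$ there are both a letter $a-1$ and a letter $a+1$.

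\begin{defn}[Marked subword]
A \defstil{marked subword} of a reduced word $\mathbf a$ is a set of positions that spells a $\mu$-word, together with a mark in the interval $\beta_k$ for each chosen position $k$. The set of these is $\Sub(\mathbf a)$.
\end{defn}

\begin{prop}\label{prop.braid}
Let $\mathbf a'$ arise from a reduced word $\mathbf a$ by a commutation $ab\to ba$ with $|a-b|\geq2$, or by a braid move $aba\to bab$ with $|a-b|=1$. Then $\mathbf a'$ is reduced, and there is a bijection $\Sub(\mathbf a)\to\Sub(\mathbf a')$ that reads and changes only the positions involved.
\end{prop}

\begin{proof}
The roots at all other positions are unchanged. In a commutation the two letters take their roots and marks with them.

In a braid move, \eqref{eq.beta} shows that the roots of $aba$ have the form $(B,A+B,A)$, and that those of $bab$ are then $(A,A+B,B)$. The interval $A+B$ is the disjoint union of the intervals $A$ and $B$. The chosen letters among the three cannot spell $aa$, $bb$, $aba$ or $bab$. If none is chosen, choose none. If one letter is chosen, keep its mark and choose the unique position in the new triple that carries this letter and whose interval contains the mark. If $ab$ or $ba$ is chosen, choose the same pair of letters in the new triple and exchange the two marks. For $ab$ the intervals change from $(B,A+B)$ to $(A+B,B)$, and for $ba$ from $(A+B,A)$ to $(A,A+B)$. The same rule defines the inverse.
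\end{proof}

\begin{thm}[Choice of the order]\label{thm.theta}
There is a bijection $\Theta:\Ex(\lambda/\mu)\to\La(\lambda/\mu)$ composed of $\sum_j(j-1)\lambda_j'$ braid moves together with commutations. Both $\Theta$ and $\Theta^{-1}$ can be computed in $O(|\lambda|\lambda_1)$ steps.
\end{thm}

\begin{proof}
Consider the decreasing words
\[
X_j=(m-j,\ m-j-1,\dots,1-\lambda_j'),\qquad Y_j=(j-1,\ j-2,\dots,j-\lambda_j'),
\]
and put $\mathbf x=X_m\cdots X_1$ and $\mathbf y=Y_1\cdots Y_m$. A block $(q,q-1,\dots,p)$ contributes the factor $s_p\cdots s_q$ to \eqref{eq.beta}. This factor maps $e_{q+1}$ to $e_p$, maps $e_a$ to $e_{a+1}$ for $p\leq a\leq q$, and fixes the other basis vectors.

We first show $\Sub(\mathbf x)=\La(\lambda/\mu)$. For the letter $a$ of $X_j$, the rest of $X_j$ maps $\alpha_a$ to $e_{1-\lambda_j'}-e_{a+1}$. Each of $X_{j-1},\dots,X_1$ then raises both indices by one. So the root is $[j-\lambda_j',\,j-1+a]$, and $\mathbf x$ is reduced. Cells added to a partition have decreasing contents exactly if they form a vertical strip and are added from top to bottom. A subword spelling a $\mu$-word is therefore a chain $\emptyset=\rho^m\subseteq\dots\subseteq\rho^0=\mu$ in which $\rho^{j-1}/\rho^j$ is a vertical strip with contents in $[1-\lambda_j',m-j]$. The upper bound is automatic, since $\rho^{j-1}$ has at most $m-j+1$ columns. These chains are the positive $R$, and the roots are the intervals \eqref{eq.int}. Now apply Proposition~\ref{prop.oo}.

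Next we show $\Sub(\mathbf y)=\Ex(\lambda/\mu)$. The word $\mathbf y$ lists the contents of $\lambda$ column by column. For the cell $(i,j)$, the rest of $Y_j$ maps $\alpha_{j-i}$ to $e_{j-\lambda_j'}-e_{j-i+1}$. A later block $Y_k$ fixes the first index. It raises the second by one if $k\leq\lambda_i$ and fixes it otherwise. So the root is $I(i,j)$. Moreover, the subsets of $\lambda$ that spell a $\mu$-word in $\mathbf y$ are exactly the excited diagrams \cite{IN}. This is also a special case of \cite[Proposition~3.4]{NO}, which is recalled in Section~\ref{sec.dc}.

It remains to connect the two words. For $p<a\leq q$, one braid move and some commutations give
\[
(a-1)\,(q,\dots,p)\ \longrightarrow\ (q,\dots,p)\,(a).
\]
For $j=m,m-1,\dots,2$, use this to pass the letters $1-\lambda_j',\dots,-1,0$ of $X_j$, in this order, through $X_{j-1},\dots,X_1$. When the letter $1-i$ reaches $X_k$ we have $a=1-i+j-k$, so the required inequalities $1-\lambda_k'<a\leq m-k$ hold. Each letter grows by $j-1$ in total, and the letters from $X_j$ become $Y_j$. We end with the word $\mathbf z\mathbf y$, where $\mathbf z$ consists of the positive letters of $\mathbf x$. A non-empty $\mu$-word begins with $0$, so no position of $\mathbf z$ can be chosen. Hence $\Sub(\mathbf z\mathbf y)=\Sub(\mathbf y)$, and Proposition~\ref{prop.braid} yields the bijection.

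If each block is stored, with its intervals and marks, as an array indexed by its letters, then the commutations need not be carried out. Each braid move takes $O(1)$ steps.
\end{proof}

Theorems~\ref{thm.sort} and~\ref{thm.theta} together give our main result, a bijective proof of \eqref{eq.naruse} by sorting.

\begin{cor}[Skew Bijection Theorem]\label{main}
For every skew shape $\lambda/\mu$ the map
\[
\T(\lambda/\mu)\times\Ex(\lambda/\mu)\longrightarrow\SYT(\lambda/\mu)\times\HF(\lambda),\qquad(T,E)\longmapsto\Phi(T,\Theta(E)),
\]
is a bijection. The standard tableau is obtained from $T$ by modified jeu de taquin, in an order that depends only on $E$. The bijection and its inverse take $O(|\lambda|(\lambda_1+\lambda_1'))$ steps. For $\mu=\emptyset$ it is the bijection of Novelli, Pak and Stoyanovskii.
\end{cor}

\section{A bijection for all $d$-complete posets}\label{sec.dc}

In this section we replace Proposition~\ref{prop.del} by a procedure that acts directly on excited diagrams and needs no rows or columns.

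Fix a generalised Cartan matrix, with linearly independent simple roots $\alpha_a$, coroots $\alpha_a^\vee$ and reflections $s_a$, and fix a dominant integral weight $\Lambda$. The indices $a$ are called \defstil{colours}. Two colours are \defstil{adjacent} if $\langle\alpha_b,\alpha_a^\vee\rangle<0$. Let $(a_1,\dots,a_L)$ be a word with
\begin{equation}\label{eq.min}
\langle\Lambda-\alpha_{a_1}-\dots-\alpha_{a_{u-1}},\ \alpha_{a_u}^\vee\rangle=1\qquad(1\leq u\leq L).
\end{equation}
Its \defstil{heap} is the set $P=[1,L]$, where $u$ has colour $a_u$. The partial order $\prec$ is generated by the pairs $u<v$ whose colours are equal or adjacent. Define $\beta_u$ by \eqref{eq.beta}, and let the \defstil{hook length} $h(u)$ be the sum of its coefficients in the simple roots. For $K\subseteq P$ put $\alpha(K)=\sum_{u\in K}\alpha_{a_u}$.

Let $F$ be an order ideal of $P$. A set $D\subseteq P$ is an \defstil{excited diagram} of $F$ if its colours, read in increasing order, are the colours of a linear extension of $F$. Each colour class is a chain, so this linear extension is unique, and each element of $D$ \defstil{represents} an element of $F$.

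These notions agree with the usual ones by the following known facts. Every $d$-complete poset, turned upside down, is such a heap, and its hook lengths are the numbers $h(u)$; see \cite{Pr,Ste} and \cite[Section~2.2]{NO}. A set $D$ arises from $F$ by excited moves if and only if $|D|=|F|$ and the two subwords give the same element of the Weyl group \cite[Proposition~3.4]{NO}. That element is fully commutative, so its reduced words come from the linear extensions of $F$. The skew hook formula of \cite{NO} states that $P\setminus F$ has
\begin{equation}\label{eq.no}
|P\setminus F|!\,\sum_D\prod_{u\in P\setminus D}\frac1{h(u)}
\end{equation}
linear extensions.

We use two standard properties of the Weyl group \cite[Chapter~3]{Kac}. If $\langle w\Lambda,\alpha_a^\vee\rangle>0$, then $s_aw$ is longer than $w$. Also, $\Lambda-w\Lambda$ is always a non-negative combination of simple roots. By the first property and \eqref{eq.min} our word is reduced, so each $\beta_u$ is a positive root. Omitting $s_{a_u}$ from $s_{a_L}\cdots s_{a_1}\Lambda$ gives $\Lambda-\alpha(P)+\beta_u$, so $h(u)\leq|P|$ by the second property.

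For $K\subseteq P$ put $\varepsilon_a(K)=\langle\Lambda-\alpha(K),\alpha_a^\vee\rangle$.

\begin{prop}\label{prop.sign}
Let $K$ be an order ideal that omits some element of colour $a$. Then $\varepsilon_a(K)\in\{-1,0,1\}$. The value is $1$ if and only if $P\setminus K$ has a minimal element of colour $a$. It is $-1$ if and only if $K$ has a maximal element of colour $a$.
\end{prop}

\begin{proof}
Adding to a set an element of colour $a$ lowers $\varepsilon_a$ by $2$. An element of adjacent colour raises it, and other elements have no effect. By \eqref{eq.min}, every $p$ of colour $a$ satisfies $\varepsilon_a(\{q:q\prec p\})=1$ and $\varepsilon_a(\{q:q\preceq p\})=-1$.

Let $p$ be the least element of colour $a$ outside $K$. The sets $K$ and $\{q:q\prec p\}$ have the same elements of colour $a$, and each element of $K$ of adjacent colour lies below $p$. So $\varepsilon_a(K)\leq1$, with equality exactly if $K$ contains every $q\prec p$ of adjacent colour. This means that $p$ is minimal in $P\setminus K$.

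If $K$ has no element of colour $a$, then $\varepsilon_a(K)\geq0$ because $\Lambda$ is dominant. Otherwise let $p'$ be the greatest one. Comparing $K$ with its subset $\{q:q\preceq p'\}$ gives $\varepsilon_a(K)\geq-1$, with equality exactly if no element of $K$ of adjacent colour lies above $p'$. This means that $p'$ is maximal in $K$.
\end{proof}

Let $D$ be an excited diagram of $F$. For $u\in P$ let $F_u$ be the ideal represented by $\{d\in D:d<u\}$. It has fewer elements of colour $a_u$ than $P$ has. So for $u\notin D$ the \defstil{sign} $\varepsilon(D,u)=\varepsilon_{a_u}(F_u)$ is described by Proposition~\ref{prop.sign}.

\begin{prop}\label{prop.tel}
Every excited diagram $D$ of $F$ satisfies
\[
\sum_{u\in P\setminus D}\varepsilon(D,u)\,\beta_u=\alpha(P\setminus F).
\]
\end{prop}

\begin{proof}
For $0\leq u\leq L$ put $\gamma_u=\Lambda-\alpha(D\cap[1,u])$ and $\eta_u=s_{a_L}\cdots s_{a_{u+1}}\gamma_u$. Then $\eta_0=\Lambda-\alpha(P)$ by \eqref{eq.min}, and $\eta_L=\Lambda-\alpha(F)$. We have
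\[
\eta_u-\eta_{u-1}=s_{a_L}\cdots s_{a_{u+1}}\big(\gamma_u-s_{a_u}\gamma_{u-1}\big).
\]
If $u\in D$, then $\varepsilon_{a_u}(F_u)=1$ by Proposition~\ref{prop.sign}, and the difference vanishes. If $u\notin D$, then $\gamma_u=\gamma_{u-1}$, and the difference is $\varepsilon(D,u)\beta_u$. Now sum over $u$.
\end{proof}

A \defstil{mark} for $u$ is a pair $\xi=(a,r)$, where $r$ is a positive integer not exceeding the coefficient of $\alpha_a$ in $\beta_u$. Its colour is $a$, and there are $h(u)$ marks for $u$. Let $\Ex(F)$ be the set of excited diagrams of $F$ with a mark on each element. The only excited diagram of $P$ is $P$, so $\Ex(P)$ is the set of \defstil{hook functions} of $P$.

By Proposition~\ref{prop.tel} there is, for each $D$, a colour-preserving bijection
\[
\pi_D:\ (P\setminus F)\ \sqcup\ \{(u,\xi):\varepsilon(D,u)=-1\}\ \longrightarrow\ \{(u,\xi):\varepsilon(D,u)=1\},
\]
where $\xi$ is a mark for $u$, and $(u,\xi)$ has the colour of $\xi$. To be definite, list the objects of each colour on both sides lexicographically, with the elements of $P\setminus F$ first, and match them in order.

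\begin{defn}[Insertion]
Given an element of $\Ex(F)$ with diagram $D$, and an element $y\in P\setminus F$, set $t=y$ and repeat the following \defstil{round}.
\begin{enumerate}
\item Let $(u,\xi)=\pi_D(t)$, and let $p$ be the minimal element of $P\setminus F_u$ of colour $a_u$.
\item If $p\notin F$, add $u$ to $D$ with the mark $\xi$, and stop.
\item If $p\in F$, let $v\in D$ be its representative and $\zeta$ the mark of $v$. Replace $v$ by $u$ with the mark $\xi$, and set $t=(v,\zeta)$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop.ins}
Insertion is a bijection
\[
\Ex(F)\times(P\setminus F)\longrightarrow\bigsqcup_p\Ex(F+p),
\]
where $p$ runs over the minimal elements of $P\setminus F$. Step \textup{(3)} replaces the representative of one element of $F$ by a smaller one of the same colour, and keeps all other representatives.
\end{prop}

\begin{proof}
Denote the two sides by $\mathcal A$ and $\mathcal B$. Let $\mathcal M^{\pm}$ be the set of elements of $\Ex(F)$ equipped with a pair $(u,\xi)$ of sign $\pm1$. The maps $\pi_D$ give a bijection $\mathcal A\sqcup\mathcal M^-\to\mathcal M^+$. We show that steps (2) and (3) give a bijection $\mathcal M^+\to\mathcal B\sqcup\mathcal M^-$.

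Suppose $p\notin F$. Everything below $p$ lies in $F_u$, and nothing in $F$ lies above $p$. Inserting $p$ directly after $F_u$ into the linear extension gives a linear extension of the ideal $F+p$. So $D+u$ is an excited diagram of $F+p$. Each excited diagram of $F+p$ arises once in this way, as one sees by deleting the representative of $p$.

Suppose $p\in F$. Then $v>u$, since $p\notin F_u$. Moving $p$ to the place directly after $F_u$ gives another linear extension of $F$. So $D'=D-v+u$ is an excited diagram in which $u$ represents $p$, and the other representatives are unchanged. The elements of $D'$ less than $v$ represent $F_v+p$, in which $p$ is maximal. Hence $\varepsilon(D',v)=-1$.

Conversely, let $\varepsilon(D',v)=-1$. The ideal represented by the elements of $D'$ less than $v$ has a unique maximal element $p$ of colour $a_v$. Let $u$ be its representative. Postponing $p$ to the end of this ideal shows that $D=D'-u+v$ is an excited diagram with $\varepsilon(D,u)=1$. This inverts step (3).

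A round is therefore a bijection $\mathcal A\sqcup\mathcal M^-\to\mathcal B\sqcup\mathcal M^-$ between finite sets. An orbit that starts in $\mathcal A$ cannot repeat, so it ends in $\mathcal B$. The same holds backwards, and the claim follows.
\end{proof}

The involution principle usually gives no useful bound on the number of rounds. Here the last statement of Proposition~\ref{prop.ins} provides one.

\begin{thm}[Hook bijection for $d$-complete posets]\label{thm.dc}
Let $P$ be a heap as above, for instance any $d$-complete poset. Let $F$ be an order ideal and $n=|P\setminus F|$. Repeated insertion is a bijection
\[
\mathfrak S_n\times\Ex(F)\longrightarrow\{\text{linear extensions of }P\setminus F\}\times\Ex(P).
\]
It uses at most $k|P|$ rounds in total, where $k$ is the largest size of a colour class. Given the coloured poset and its Cartan matrix, the bijection and its inverse can be computed in polynomial time.
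\end{thm}

\begin{proof}
Encode a permutation by its Lehmer code, written as $(r_1,\dots,r_n)$ with $1\leq r_i\leq n-i+1$. At stage $i$, insert the $r_i$-th element of $P$ outside the current ideal. This enlarges the ideal by an element $p_i$. The output is the linear extension $(p_1,\dots,p_n)$ and the final element of $\Ex(P)$. By Proposition~\ref{prop.ins} this is a bijection. It is inverted by running the same rounds backwards.

There are $n$ rounds that end in step (2). Every other round lowers the representative of some element of $P$ within its colour class, and no representative is ever raised. This happens at most $k-1$ times for each element, so there are at most $k|P|$ rounds. Since $h(u)\leq|P|$, the lists defining $\pi_D$ have at most $|P|^2$ members. Each round therefore takes polynomial time in either direction.
\end{proof}

Counting both sides gives \eqref{eq.no}. For $F=\emptyset$ we obtain a bijection from $\mathfrak S_{|P|}$ to the pairs consisting of a linear extension and a hook function, which proves the formula of Peterson and Proctor.

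\section{Remarks}\label{sec.rem}

Keeping only the term $D=\mu$ in \eqref{eq.naruse} gives the lower bound for $f_{\lambda/\mu}$ used in \cite{MPP2}. Theorem~\ref{thm.dc} proves it by an efficient injection.

\begin{rem}
Start from $D=F$ with any fixed marks. The representative of an element $p$ is never less than $p$, so the elements of $F$ are never replaced and their marks never change. We obtain an injection from $\mathfrak S_n$ into the set of pairs consisting of a linear extension of $P\setminus F$ and a mark for each $u\notin F$. Membership in the image can be tested by running the inverse. In particular,
\[
f_{\lambda/\mu}\prod_{u\in\lambda/\mu}h(u)-n!
\]
counts objects that can be recognised in polynomial time. As a function of the two diagrams it belongs to $\#\mathrm P$.
\end{rem}

\begin{rem}
Insertion preserves the multiset of colours of the marks and of the inserted element. Regard the simple roots as variables and put $\Xi(F)=\sum_D\prod_{u\in D}\beta_u$. Then Proposition~\ref{prop.ins} proves $\alpha(P\setminus F)\,\Xi(F)=\sum_p\Xi(F+p)$ monomial by monomial. This is the equivariant Chevalley formula behind the multivariate hook formulas; compare \cite{IN,NO}.
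\end{rem}

\begin{rem}
By Corollary~\ref{cor.comp}, a uniform marked layering and a uniform filling yield a uniform standard skew tableau. However, $\La(\lambda/\mu)$ is in general not a product set, and we make no claim that this improves on sampling by determinants.
\end{rem}

A small case shows how the different orders balance each other.

\begin{ex}
Let $\lambda/\mu=(2,2)/(1)$. There are two standard tableaux and two layerings. The layering with $\kappa^1=(1,1)$ gives the column-wise order, and its gap $(1,1)$ has the marks $-1$ and $0$. The layering with $\kappa^1=(2,1)$ gives the row-wise order, and its gap $(1,2)$ has the marks $0$ and $1$. The first order sorts four of the six fillings to the tableau with $1$ in the top row, and the second order sorts two of them to it. So each standard tableau occurs $2\cdot4+2\cdot2=12$ times, which is the product of the hook lengths of $(2,2)$.

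Under $\Theta$, the diagram $\{(1,1)\}$ with the mark $0$ or $1$ selects the row-wise order. The same diagram with the mark $-1$, and the diagram $\{(2,2)\}$, select the column-wise order. The average number of exchanges is $5/6$.
\end{ex}

Theorem~\ref{thm.dc} covers skew shifted shapes, but not by sorting. Fischer \cite{F1} has found a sorting bijection for shifted shapes that are not skew. We leave the common generalisation open.

\begin{prob}
Find an analogue of Corollary~\ref{main} for skew shifted shapes that reduces to Fischer's row-wise algorithm when $\mu=\emptyset$.
\end{prob}

\begin{thebibliography}{99}
\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).
\bibitem{Bi} S. Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. 96 (1999).
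\bibitem{F1} I. Fischer, \emph{A bijective proof of the hook-length formula for shifted standard tableaux}, arXiv:math/0112261.
\bibitem{F2} I. Fischer, \emph{A symmetry theorem on a modified jeu de taquin}, European J. Combin. 23 (2002).
\bibitem{Fo} S. Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. 4 (1995).
\bibitem{FRT} J.~S. Frame, G.~de~B. Robinson and R.~M. Thrall, \emph{The hook graphs of the symmetric group}, Canad. J. Math. 6 (1954).
\bibitem{GM} A.~M. Garsia and S.~C. Milne, \emph{A Rogers--Ramanujan bijection}, J. Combin. Theory Ser. A 31 (1981).
\bibitem{Hu} D. Huang, \emph{Bijective proofs of Monk's rule for Schubert and double Schubert polynomials with bumpless pipe dreams}, arXiv:2010.15048.
\bibitem{IN} T. Ikeda and H. Naruse, \emph{Excited Young diagrams and equivariant Schubert calculus}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
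\bibitem{K1} M. Konvalinka, \emph{A bijective proof of the hook-length formula for skew shapes}, European J. Combin. 88 (2020), 103104.
\bibitem{K2} M. Konvalinka, \emph{Hook, line and sinker: a bijective proof of the skew shifted hook-length formula}, arXiv:1809.02389.
\bibitem{Li} D.~P. Little, \emph{Combinatorial aspects of the Lascoux--Sch\"utzenberger tree}, Adv. Math. 174 (2003).
\bibitem{MPP1} A.~H. Morales, I. Pak and G. Panova, \emph{Hook formulas for skew shapes I. $q$-analogues and bijections}, J. Combin. Theory Ser. A 154 (2018).
\bibitem{MPP2} A.~H. Morales, I. Pak and G. Panova, \emph{Asymptotics of the number of standard Young tableaux of skew shape}, European J. Combin. 70 (2018).
\bibitem{MZ} A.~H. Morales and D.~G. Zhu, \emph{On the Okounkov--Olshanski formula for standard tableaux of skew shapes}, Comb. Theory 2 (2022), arXiv:2007.05006.
\bibitem{NaOk} K. Nakada and S. Okamura, \emph{An algorithm which generates linear extensions for a generalized Young diagram with uniform probability}, Proceedings of FPSAC 2010.
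\bibitem{Na} H. Naruse, \emph{Schubert calculus and hook formula}, talk at the 73rd S\'eminaire Lotharingien de Combinatoire, 2014.
\bibitem{NO} H. Naruse and S. Okada, \emph{Skew hook formula for $d$-complete posets via equivariant $K$-theory}, Algebr. Comb. 2 (2019), arXiv:1802.09748.
\bibitem{NS} C. Neumann and R. Sulzgruber, \emph{A complexity theorem for the Novelli--Pak--Stoyanovskii algorithm}, arXiv:1306.5134.
\bibitem{NVW} S. Nguyen, J. Vulakh and D. Woodruff, \emph{A generalization of RSK to $d$-complete posets}, arXiv:2508.13988.
\bibitem{NPS} J.-C. Novelli, I. Pak and A.~V. Stoyanovskii, \emph{A direct bijective proof of the hook-length formula}, Discrete Math. Theor. Comput. Sci. 1 (1997).
\bibitem{OO} A. Okounkov and G. Olshanski, \emph{Shifted Schur functions}, St. Petersburg Math. J. 9 (1998).
\bibitem{PP} I. Pak and F. Petrov, \emph{Hidden symmetries of weighted lozenge tilings}, Electron. J. Combin. 27 (2020).
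\bibitem{Pr} R.~A. Proctor, \emph{Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets}, J. Algebra 213 (1999).
\bibitem{RN} L. Riegler and C. Neumann, \emph{Playing jeu de taquin on $d$-complete posets}, arXiv:1401.3619.
\bibitem{SS} C. Schneider and R. Sulzgruber, \emph{Asymptotic and exact results on the complexity of the Novelli--Pak--Stoyanovskii algorithm}, arXiv:1606.07597.
\bibitem{Ste} J.~R. Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra 235 (2001).
\end{thebibliography}

\end{document}
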